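\documentclass{scrartcl}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dl}{\,\mathrm{d}}
\DeclareMathOperator{\mean}{\mathsf{mean}}
\DeclareMathOperator{\midp}{\mathsf{mid}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\diam}{\mathsf{diam}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\Two}{\mathsf{Two}}
\DeclareMathOperator{\KL}{\mathsf{KL}}
\DeclareMathOperator*{\argmin}{arg\,min}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumptions}{Assumptions}

\begin{document}
\title{Minimax Rates for Nonparametric Regression in Hadamard Spaces}
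\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curve of Fréchet means in a Hadamard space is to be estimated from $n$ independent observations. We assume only that the curve is $\beta$-Hölder and that the variance is bounded. There is no entropy condition, geodesics may branch, and the noise distribution may change arbitrarily with the covariate. We determine the worst-case minimax rate of the mean integrated squared error for every $\beta\in(0,2]$. For $\beta>\frac12$, new estimators attain the Euclidean rate $n^{-2\beta/(2\beta+1)}$ in every Hadamard space. For rougher curves, the Euclidean rate fails: the sharp rate is $n^{-1/2}\log n$ for $\beta=\frac12$ and $n^{-\beta}$ for $\beta<\frac12$. Smoothness beyond order two does not help in general, as $n^{-4/5}$ cannot be improved even for exact parabolas.
\end{abstract}

\tableofcontents

\section{Introduction}

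We want to recover a curve $t\mapsto m_t$ in a Hadamard space $(\Q,d)$ from independent observations $y_1,\dots,y_n$, where $y_i$ has Fréchet mean $m_{i/n}$. On the real line, a variance bound and $\beta$-Hölder smoothness of the curve yield a squared error of order $n^{-2\beta/(2\beta+1)}$ \cite{tsybakov}. This article determines what the same two hypotheses yield under nonpositive curvature, a setting that includes Hilbert spaces, hyperbolic spaces, positive definite matrices, metric trees, and spaces of phylogenetic trees.

Earlier results need further hypotheses. Our starting point is the work of Schötz \cite{schoetz22}, which builds on the Fréchet regression of \cite{petersen}. It proves the Euclidean rate in Hadamard spaces under an entropy bound on $\Q$ and a moment of order greater than two. In addition, it requires either a density of the responses that is smooth in $t$ \cite[Theorem 2]{schoetz22}, or an exponential map with distance bounds that exclude branching geodesics \cite[Theorem 6]{schoetz22}. The density condition is suspected there to be an artifact of the proof \cite[Remark 2]{schoetz22}. Recently, Schötz \cite{schoetz26} and Im and Kurisu \cite{im} obtained bounds for local averages with a second moment and without entropy. They still assume that the \emph{distribution} of the response varies regularly: it is Hölder continuous in Wasserstein distance \cite{schoetz26,im}, or its Fréchet function is twice differentiable in the covariate \cite{im}. The lower bounds of \cite{im} come from an embedded real line. Lin and Müller \cite{lin} impose regularity on the curve alone. They obtain the squared error $n^{-2/3}$ for curves of bounded variation, under sub-Gaussian noise and an entropy condition.

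\subsection{Model}

Let $(\Q,d)$ be a Hadamard space, see appendix \ref{sec:geometry}. All spaces are taken to be separable. A \emph{model} is a family of distributions of $\Q$-valued random variables $Y_t$, $t\in[0,1]$, with finite second moments. Its regression function is $m_t:=\argmin_{q\in\Q}\E[d(Y_t,q)^2]$. As in \cite{schoetz22}, the design is $x_i:=i/n$, and we observe independent $y_1,\dots,y_n$ with $y_i$ distributed like $Y_{x_i}$. An estimator $\hat m$ is judged by its mean integrated squared error (MISE) $\int_0^1\E[d(\hat m_t,m_t)^2]\dl t$.

\subsection{Two Approaches}

A local average estimates the Fréchet mean of a mixture of neighboring distributions. In a Hilbert space, this is the average of their means. In a Hadamard space, two distributions whose means are $\delta$ apart can have a mixture whose mean is at distance of order $\sqrt\delta$ from both, see section \ref{ssec:rough}. Therefore, we do not pool the observations. We fit one point $\hat f_i$ for each observation and couple these points in one of two ways.

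\textbf{Penalization.} We add a weighted sum of the squared distances $d(f_i,f_j)^2$ to the least squares criterion.

\textbf{Midpoint Equations.} We require $\hat f_i$ to be a weighted Fréchet mean of $y_i$ and the midpoints of the pairs $\hat f_{i-s},\hat f_{i+s}$.

In both cases, the influence of $y_i$ on $\hat f_i$ is at most what it is for real-valued responses. This comparison takes the place of entropy bounds.

\subsection{Contribution}

For smoothness $\beta\in(0,2]$, Hölder constant $L>0$, and variance bound $\sigma^2>0$, define
\begin{equation}\label{eq:rate}
\psi_n:=\begin{cases}
\sigma L\,n^{-\beta}&\text{if }0<\beta<\frac12,\\[2pt]
\sigma L\,n^{-1/2}\log n&\text{if }\beta=\frac12,\\[2pt]
L^{\frac2{2\beta+1}}(\sigma^2/n)^{\frac{2\beta}{2\beta+1}}&\text{if }\frac12<\beta\le2.
\end{cases}
\end{equation}
Our main result, Theorem \ref{thm:minimax}, shows that for large $n$ the worst-case minimax MISE over Hadamard spaces is $\psi_n$, up to factors that depend only on $\beta$.
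\begin{itemize}
\item \texttt{PenFre} (section \ref{sec:pen}): The penalized estimator attains $\psi_n$ for $\beta\le1$, at every point $t$. For $\beta\in(\frac12,1]$, this is the rate of \cite[Theorem 2]{schoetz22} without the entropy, higher moment, and density conditions, and without the Wasserstein condition of \cite{schoetz26,im}.
\item \texttt{MidFre} (section \ref{sec:mid}): The midpoint estimator attains $\psi_n$ for $\beta\in(1,2]$. This is the MISE rate of \cite[Theorem 6]{schoetz22} without the entropy, higher moment, and exponential map conditions.
\item Lower bounds (section \ref{sec:minimax}): No estimator improves on \eqref{eq:rate}, including the logarithm. For $\beta<\frac12$, the counterexample is compact and three-dimensional. Thus, in this range, the density condition of \cite{schoetz22} cannot be replaced by smoothness of the curve, even if all other hypotheses are kept.
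\item Higher smoothness (section \ref{sec:higher}): There is a Hadamard space in which parabolas cannot be estimated faster than $n^{-4/5}$.
\end{itemize}
Unlike \cite{schoetz22,schoetz26,im}, we do not treat positive curvature. Our tuning parameters depend on $\beta$ and $L/\sigma$.

Proofs are given in appendix \ref{sec:proofs}. Several of their ingredients are known. The replace-one stability argument goes back to \cite{bousquet} and was applied to Fréchet means in \cite{escande,brunel,schoetz26,im}. Maps defined by barycentric equations, and the subharmonicity of the distance between two such maps, belong to the theory of harmonic maps into Hadamard spaces \cite{korevaar,jost,sturm01}. Energy penalties for regression on manifolds appear in \cite{steinke}. The lower bounds use Assouad's method \cite{tsybakov} and the stickiness of Fréchet means known from open books \cite{hotz}. The first two rates in \eqref{eq:rate} are familiar from bounds for least squares estimators over large function classes \cite{birge}. For real responses, other estimators do better; here, none does.

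\subsection{Notation and Conventions}

Positive constants are written $c$ if they are universal and $c_\beta$ if they depend only on $\beta$. They may change from line to line. The phrase \emph{for large $n$} means for $n\ge n_0$, where $n_0$ depends only on $\beta$ and $L/\sigma$. The midpoint of $q,p\in\Q$ is $\midp(q,p)$. For a finite measure $\nu$, $\mean(\nu)$ is the Fréchet mean of $\nu/\nu(\Q)$. Hilbert norms are denoted by $|\cdot|$, and inequalities between vectors hold entrywise. The classical bandwidth and the corresponding number of observations are
\begin{equation}
h_*:=\Big(\frac{\sigma^2}{nL^2}\Big)^{\frac1{2\beta+1}},\qquad k_*:=\lceil nh_*\rceil .
\end{equation}

\subsection{Common Assumptions}

\begin{assumptions}\mbox{}
\begin{itemize}
\item \textsc{Variance}: $\E[d(Y_t,m_t)^2]\le\sigma^2$ for all $t\in[0,1]$.
\item \textsc{Hölder}: If $\beta\in(0,1]$, then $d(m_s,m_t)\le L|s-t|^\beta$ for all $s,t\in[0,1]$. If $\beta\in(1,2]$, then $m$ is continuous, its image has diameter at most $L$, and
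\begin{equation}\label{eq:midpoint}
d\big(m_t,\midp(m_{t-s},m_{t+s})\big)\le Ls^\beta\qquad\text{whenever }0\le s\le\min(t,1-t).
\end{equation}
\end{itemize}
\end{assumptions}

\begin{remark}
For $\beta\le1$, \textsc{Hölder} follows from the Wasserstein condition of \cite{schoetz26,im} by the contraction property \ref{g:contr}. For $\beta>1$, suppose that for each $t$ there is a constant speed geodesic $\gamma$ with $d(m_x,\gamma_x)\le L|x-t|^\beta$ for all $x$. Then \eqref{eq:midpoint} holds by the convexity property \ref{g:convex}. This covers the usual Hölder class on the real line and, when the exponential map generates geodesics, the condition \textsc{HölderSmoothEx} of \cite{schoetz22}. The diameter bound is used only for $t<x_1$.
\end{remark}

\section{Penalized Fréchet Regression}\label{sec:pen}

Let $\beta\in(0,1]$ and $k\in\{1,\dots,n\}$. Set $\alpha:=\beta+\frac12$ and
\begin{equation}\label{eq:weights}
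w_s:=k^\alpha s^{-1-\alpha},\qquad s=1,\dots,k.
\end{equation}
For $t\in[0,1]$, let $I\subseteq\{1,\dots,n\}$ be the leftmost set of $k$ consecutive indices that contains $\max(1,\lceil nt\rceil)$. Then $|x_i-t|\le k/n$ for $i\in I$. The estimator \texttt{PenFre} is
\begin{equation}\label{eq:pen}
\hat f:=\argmin_{f\in\Q^I}\bigg(\sum_{i\in I}d(y_i,f_i)^2+\sum_{i,j\in I,\ i<j}w_{j-i}\,d(f_i,f_j)^2\bigg),\qquad
\hat m_t:=\mean\Big(\sum_{i\in I}\delta_{\hat f_i}\Big).
\end{equation}
The criterion is strongly geodesically convex and has exactly one minimizer.

\begin{theorem}[\texttt{PenFre}]\label{thm:pen}
Assume \textsc{Variance} and \textsc{Hölder} with $\beta\in(0,1]$. Then, for all $1\le k\le n$ and $t\in[0,1]$,
\begin{equation}
\E[d(\hat m_t,m_t)^2]\le c_\beta\,\Lambda_k\bigg(L^2\Big(\frac kn\Big)^{2\beta}+\frac{\sigma^2}k\bigg),
\qquad\text{where }\Lambda_k:=\sum_{j=1}^kj^{-\beta-\frac12}.
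\end{equation}
\end{theorem}

The parenthesis contains the usual bias and variance terms for the bandwidth $k/n$. The factor $\Lambda_k$ is bounded for $\beta>\frac12$. It has order $\log k$ for $\beta=\frac12$ and order $k^{1/2-\beta}$ for $\beta<\frac12$. In each case, $k=k_*$ gives the rate $\psi_n$.

\section{Midpoint Fréchet Regression}\label{sec:mid}

Let $\beta\in(1,2]$ and $k\in\{1,\dots,n\}$. We use the weights \eqref{eq:weights}, now with $\alpha:=(1+\beta)/2$. Call an index $i$ \emph{interior} if $k<i\le n-k$. Let $\hat f\in\Q^n$ solve
\begin{equation}\label{eq:mid}
\hat f_i=\begin{cases}
\mean\Big(\delta_{y_i}+\sum_{s=1}^k2w_s\,\delta_{\midp(\hat f_{i-s},\hat f_{i+s})}\Big)&\text{if $i$ is interior},\\
y_i&\text{otherwise}.
\end{cases}
\end{equation}
The right-hand side is a strict contraction in $\hat f$, so the solution is unique and can be found by iteration. The estimator \texttt{MidFre} interpolates the values $\hat m_{x_i}:=\hat f_i$ by constant speed geodesics, and sets $\hat m_t:=y_1$ for $t<x_1$.

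\begin{theorem}[\texttt{MidFre}]\label{thm:mid}
Assume \textsc{Variance} and \textsc{Hölder} with $\beta\in(1,2]$. Set $D_t:=n\min(t,1-t)$. Then, for all $1\le k\le n$ and $t\in[x_1,1]$,
\begin{equation}\label{eq:midbound}
\E[d(\hat m_t,m_t)^2]\le c_\beta\bigg(L^2\Big(\frac kn\Big)^{2\beta}+\frac{\sigma^2}k+\sigma^2\exp\Big(-\frac{D_t}k\Big)\bigg).
\end{equation}
If $\hat m_t$ is computed with $k=k(t):=\max(1,\min(k_*,\lfloor D_t/\log n\rfloor))$, then its MISE is at most $c_\beta\psi_n$ for large $n$.
\end{theorem}

In particular, the Euclidean rate holds at every fixed $t\in(0,1)$.

\begin{remark}
Some loss at the boundary is unavoidable when geodesics branch. On a tripod, take two geodesics of speed $L$ that agree until time $1-\eta$ and then enter different legs. These two legs form a line. With Gaussian noise on this line after time $1-\eta$, and no noise before, the Kullback--Leibler divergence is $O(nL^2\eta^3/\sigma^2)$. The endpoints are $2L\eta$ apart. So the squared error at $t=1$ cannot be uniformly of smaller order than $n^{-2/3}$.
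\end{remark}

\section{Minimax Rates}\label{sec:minimax}

Define
\begin{equation}
R_n(\Q):=\inf_{\hat m}\ \sup\ \int_0^1\E[d(\hat m_t,m_t)^2]\dl t,
\end{equation}
where the infimum runs over all estimators and the supremum over all models in $\Q$ that fulfill \textsc{Variance} and \textsc{Hölder}.

\begin{theorem}[Minimax Rate]\label{thm:minimax}
Let $\beta\in(0,2]$ and $L,\sigma>0$.
\begin{enumerate}[label=(\roman*)]
\item For large $n$, every Hadamard space $\Q$ satisfies $R_n(\Q)\le c_\beta\psi_n$.
\item There is a Hadamard space $\Q$, not depending on $n$, with $R_n(\Q)\ge c\,\psi_n$ for large $n$. For $\beta>\frac12$, one can take $\Q=\R$. For $\beta<\frac12$, one can take a disc with two solid cylinders attached.
\end{enumerate}
\end{theorem}

\begin{remark}
All lower bounds use responses within distance $2\sigma$ of their means, so stronger moment conditions do not change the rates.

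The space for $\beta<\frac12$ is a union of three compact convex Euclidean sets of dimension at most three. A subset of diameter $D$ can be covered by $c(D/r)^3$ balls of radius $r\le D$. Hence, this space satisfies the condition \textsc{Entropy} of \cite{schoetz22} with exponent $1$. The space for $\beta=\frac12$ has infinite dimension. We do not know whether the logarithm occurs in a fixed space of finite dimension.
\end{remark}

\section{Short Discussion of Higher Smoothness}\label{sec:higher}

A general Hadamard space has no canonical Hölder classes of order $\beta>2$. But a reasonable definition should regard a polynomial curve in a flat convex subset as infinitely smooth. Let $p(t):=\frac L2(t,t^2)$, and let $\Omega\subseteq\R^2$ be the convex hull of $p([0,1])$. Call $m$ a \emph{parabola} if $m=\iota\circ p$ for an isometric embedding $\iota\colon\Omega\to\Q$.

\begin{theorem}[Saturation]\label{thm:sat}
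Let $L,\sigma>0$. There is a Hadamard space in which, for large $n$, every estimator has MISE at least $c\,L^{2/5}(\sigma^2/n)^{4/5}$ in some model that fulfills \textsc{Variance} and whose regression function is a parabola.
\end{theorem}

Parabolas fulfill \textsc{Hölder} with $\beta=2$, so \texttt{MidFre} attains this bound. In a Hilbert space, they are quadratic polynomials and can be estimated at the rate $\sigma^2/n$. Thus, rates faster than $n^{-4/5}$ need assumptions on the space or on the noise, and not only on the curve.

\appendix

\section{Proofs}\label{sec:proofs}

The properties \ref{g:convex}--\ref{g:glue} of Hadamard spaces are listed in appendix \ref{sec:geometry}.

\subsection{A General Result}

Let $I\subseteq\{1,\dots,n\}$, and let $a_{ij}\ge0$ for $i,j\in I$, with $a_{ii}=0$. Symmetry is not required. For $u\in\R^I$, define
\[
(\Delta u)_i:=\sum_{j\in I}a_{ij}(u_i-u_j).
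\]
At an index where $u$ is maximal, $(\Delta u)_i\ge0$. Hence, $u+\Delta u\le0$ implies $u\le0$. It follows that $G:=(\mathrm{Id}+\Delta)^{-1}$ exists and has nonnegative entries.

Call a map $\hat f\colon\Q^I\to\Q^I$ \emph{$\Delta$-stable} if, for all $y,y'\in\Q^I$, the distances $u_i:=d(\hat f_i(y),\hat f_i(y'))$ satisfy $u_i+(\Delta u)_i\le d(y_i,y_i')$ for all $i\in I$. In this case,
\begin{equation}\label{eq:influence}
d(\hat f_i(y),\hat f_i(y'))\le\sum_{j\in I}G_{ij}\,d(y_j,y_j').
\end{equation}

\begin{theorem}[General]\label{thm:general}
Assume \textsc{Variance}. Let $\hat f$ be a $\Delta$-stable map, evaluated at the data. Then, for all $i\in I$,
\[
\E[d(\hat f_i,m_{x_i})^2]\le\E\big[d(y_i,\hat f_i)^2-d(y_i,m_{x_i})^2\big]+4\sigma^2G_{ii}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:influence}, $\hat f_i$ is a Lipschitz function of the data. So it is measurable and has a finite second moment. Let $y_i'$ be a copy of $y_i$ that is independent of the data. Let $\hat f'$ be the fit with $y_i$ replaced by $y_i'$. Applying \ref{g:var} conditionally on the data gives
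\[
\E[d(\hat f_i,m_{x_i})^2]\le\E[d(y_i',\hat f_i)^2]-\E[d(y_i,m_{x_i})^2].
\]
Exchanging $y_i$ and $y_i'$ preserves the joint distribution and exchanges $\hat f$ and $\hat f'$. With \ref{g:quad} and \eqref{eq:influence}, we obtain
\begin{align*}
\E\big[d(y_i',\hat f_i)^2-d(y_i,\hat f_i)^2\big]
&=\tfrac12\E\big[d(y_i',\hat f_i)^2-d(y_i',\hat f_i')^2-d(y_i,\hat f_i)^2+d(y_i,\hat f_i')^2\big]\\
&\le\E\big[d(y_i,y_i')\,d(\hat f_i,\hat f_i')\big]
\le G_{ii}\,\E[d(y_i,y_i')^2]\le4\sigma^2G_{ii}.
\end{align*}
Combining the two displays proves the claim.
\end{proof}

\subsection{\texttt{PenFre}}

\begin{proof}[Proof of Theorem \ref{thm:pen}]
Let $a_{ij}:=w_{|i-j|}$ for distinct $i,j\in I$. Denote the criterion in \eqref{eq:pen} by $J(f)$ and its second sum by $\mathcal E(f)$. Write $f^*:=(m_{x_i})_{i\in I}$.

\medskip\noindent\textbf{Existence and Stability.}
By \eqref{eq:npc} and \ref{g:convex}, the value of $J$ at the coordinatewise midpoint of $f$ and $g$ is at most $\frac12J(f)+\frac12J(g)-\frac14\sum_id(f_i,g_i)^2$. Thus, minimizing sequences are Cauchy, and there is a unique minimizer $\hat f$. Varying one coordinate shows that $\hat f_i=\mean(\delta_{y_i}+\sum_ja_{ij}\delta_{\hat f_j})$. For two data vectors $y,y'$, \ref{g:contr} therefore yields
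\[
\Big(1+\sum_ja_{ij}\Big)u_i\le d(y_i,y_i')+\sum_ja_{ij}u_j,
\]
which is $\Delta$-stability. Sum Theorem \ref{thm:general} over $i$, and use $J(\hat f)\le J(f^*)$ and $\mathcal E(\hat f)\ge0$. This gives
\begin{equation}\label{eq:oracle}
\sum_{i\in I}\E[d(\hat f_i,m_{x_i})^2]\le\mathcal E(f^*)+4\sigma^2\tr G.
\end{equation}

\medskip\noindent\textbf{Variance.}
The matrix $\Delta$ is symmetric with $u^\top\Delta u=\sum_{i<j}a_{ij}(u_i-u_j)^2$. Let $0=\lambda_1\le\dots\le\lambda_k$ be its eigenvalues. For $1\le l<k$, split $I$ into $l$ blocks of consecutive indices, each of size at most $2k/l$. Suppose that $u$ sums to zero on each block. On a block $A$ of size $N$,
\[
\sum_{i,j\in A,\ i<j}a_{ij}(u_i-u_j)^2\ge k^\alpha N^{-1-\alpha}\cdot N\sum_{i\in A}u_i^2\ge(l/2)^\alpha\sum_{i\in A}u_i^2.
\]
Such vectors $u$ form a subspace of codimension $l$. So $\lambda_{l+1}\ge(l/2)^\alpha$ by the min--max principle. As $\alpha\le\frac32$, we obtain $\tr G\le1+2^\alpha\sum_{l<k}l^{-\alpha}\le4\Lambda_k$.

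\medskip\noindent\textbf{Bias.}
By \textsc{Hölder},
\[
\frac{\mathcal E(f^*)}k\le\sum_{s=1}^kw_sL^2\Big(\frac sn\Big)^{2\beta}
=L^2\Big(\frac kn\Big)^{2\beta}k^{\frac12-\beta}\sum_{s=1}^ks^{\beta-\frac32}
\le c_\beta\Lambda_kL^2\Big(\frac kn\Big)^{2\beta}.
\]
Indeed, both $k^{1/2-\beta}\sum_{s\le k}s^{\beta-3/2}$ and $\Lambda_k$ have order $k^{1/2-\beta}$, $1+\log k$, and $1$ for $\beta<\frac12$, $\beta=\frac12$, and $\beta>\frac12$, respectively.

Finally, \ref{g:contr} gives $d(\hat m_t,m_t)\le\frac1k\sum_{i\in I}d(\hat f_i,m_{x_i})+L(k/n)^\beta$. Square this inequality, apply the Cauchy--Schwarz inequality, and insert \eqref{eq:oracle}.
\end{proof}

\subsection{\texttt{MidFre}}

Here $I=\{1,\dots,n\}$ and $\alpha=(1+\beta)/2\in(1,\frac32]$. Set $a_{ij}:=w_{|i-j|}$ if $i$ is interior and $1\le|i-j|\le k$, and $a_{ij}:=0$ otherwise. Let $W:=2\sum_{s=1}^kw_s$.

\subsubsection{Auxiliary Results}

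\begin{lemma}\label{lmm:fixed}
The system \eqref{eq:mid} has a unique solution, and the solution map is $\Delta$-stable.
\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{eq:mid} by $T_i(y,\hat f)$. By \ref{g:contr} and \ref{g:convex}, for all $i$,
\[
\Big(1+\sum_ja_{ij}\Big)\,d\big(T_i(y,f),T_i(y',f')\big)\le d(y_i,y_i')+\sum_ja_{ij}\,d(f_j,f_j').
\]
For $y=y'$, this shows that $T(y,\cdot)$ contracts the maximum metric on $\Q^n$ by the factor $W/(1+W)$. So Banach's fixed point theorem applies. Inserting the fixed points for $y$ and $y'$ gives $\Delta$-stability.
\end{proof}

\begin{lemma}\label{lmm:green}
For every interior index $i$, we have $G_{ii}\le c_\beta/k$.
\end{lemma}

\begin{proof}
For $\xi\in\R$ and $j\in\Z$, define
\[
\lambda(\xi):=2\sum_{s=1}^kw_s(1-\cos(s\xi)),\qquad g_j:=\frac1\pi\int_0^\pi\frac{\cos(j\xi)}{1+\lambda(\xi)}\dl\xi.
\]
Then $g_j+\sum_sw_s(2g_j-g_{j-s}-g_{j+s})=\mathbf 1_{\{j=0\}}$. This equation excludes a negative minimum of $g$. As $g_j\to0$ for $|j|\to\infty$, we get $g\ge0$. The vector $u_j:=g_{j-i}$ thus satisfies $u_j+(\Delta u)_j\ge\mathbf 1_{\{j=i\}}$ for all $j\in I$. Applying $G$ yields $G_{ii}\le g_0$.

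Let $1/k\le\xi\le\pi$ and $S:=\min(k,\lfloor\pi/\xi\rfloor)$, so that $S\ge1/\xi$. As $1-\cos x\ge2x^2/\pi^2$ on $[0,\pi]$,
\[
\lambda(\xi)\ge\frac4{\pi^2}k^\alpha\xi^2\sum_{s=1}^Ss^{1-\alpha}\ge\frac4{\pi^2}k^\alpha\xi^2S^{2-\alpha}\ge\frac4{\pi^2}(k\xi)^\alpha.
\]
Hence, $g_0\le\frac1{\pi k}+\frac\pi4\int_{1/k}^\infty(k\xi)^{-\alpha}\dl\xi\le c_\beta/k$, because $\alpha>1$.
\end{proof}

\subsubsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:mid}]
Set $u_i:=d(\hat f_i,m_{x_i})$ and $v_i:=\E[u_i^2]^{1/2}$. We derive a difference inequality for $v$ and solve it by a maximum principle.

\medskip\noindent\textbf{Difference Inequality.}
Let $i$ be interior and $z_s:=\midp(\hat f_{i-s},\hat f_{i+s})$. Apply \ref{g:var} to the measure in \eqref{eq:mid} and the point $m_{x_i}$:
\begin{equation}\label{eq:local}
(1+W)u_i^2\le d(y_i,m_{x_i})^2-d(y_i,\hat f_i)^2+\sum_{s=1}^k2w_s\big(d(z_s,m_{x_i})^2-d(z_s,\hat f_i)^2\big).
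\end{equation}
By \ref{g:convex} and \eqref{eq:midpoint}, $d(z_s,m_{x_i})\le\frac12(u_{i-s}+u_{i+s})+L(s/n)^\beta$. By the triangle inequality, $d(z_s,\hat f_i)^2\ge(u_i-d(z_s,m_{x_i}))^2$. Together,
\[
d(z_s,m_{x_i})^2-d(z_s,\hat f_i)^2\le u_i\big(u_{i-s}+u_{i+s}+2L(s/n)^\beta\big)-u_i^2.
\]
Insert this into \eqref{eq:local} and take expectations. Theorem \ref{thm:general} bounds the expectation of the first two terms on the right of \eqref{eq:local} by $4\sigma^2G_{ii}-v_i^2$. Moreover, $\E[u_iu_j]\le v_iv_j$ and $\E[u_i]\le v_i$. After rearranging and dividing by $2$, we obtain
\begin{equation}\label{eq:diffineq}
v_i\big(v_i+(\Delta v)_i\big)\le2\sigma^2G_{ii}+b\,v_i,
\end{equation}
where, as $\beta>\alpha$,
\[
b:=2L\sum_{s=1}^kw_s\Big(\frac sn\Big)^\beta=\frac{2Lk^\alpha}{n^\beta}\sum_{s=1}^ks^{\beta-\alpha-1}\le c_\beta L\Big(\frac kn\Big)^\beta.
\]

\medskip\noindent\textbf{Maximum Principle.}
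Define
\[
\phi_i:=\sigma\exp\Big(\frac{k-i}{2k}\Big)+\sigma\exp\Big(\frac{k-(n-i)}{2k}\Big).
\]
If $i$ is not interior, then $v_i\le\sigma\le\phi_i$. If $i$ is interior, then $\cosh x-1\le x^2$ for $|x|\le1$ gives
\[
-(\Delta\phi)_i=2\phi_i\sum_{s=1}^kw_s\Big(\cosh\frac s{2k}-1\Big)\le\frac{\phi_i}2k^{\alpha-2}\sum_{s=1}^ks^{1-\alpha}\le\frac{\phi_i}{2(2-\alpha)}\le\phi_i.
\]
Suppose that $V:=\max_j(v_j-\phi_j)$ is positive. The maximum is then attained at an interior index $i$. There, $v_i\ge V$ and
\[
v_i+(\Delta v)_i=\big(\phi_i+(\Delta\phi)_i\big)+V+(\Delta(v-\phi))_i\ge V.
\]
So \eqref{eq:diffineq} implies $V\le b+2\sigma^2G_{ii}/V$, and hence $V\le b+\sigma\sqrt{2G_{ii}}$. By Lemma \ref{lmm:green}, whatever the sign of $V$,
\begin{equation}\label{eq:grid}
v_j\le\phi_j+c_\beta\big(L(k/n)^\beta+\sigma k^{-1/2}\big)\qquad\text{for all }j\in I.
\end{equation}

\medskip\noindent\textbf{Interpolation.}
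Let $\gamma\colon[x_i,x_{i+1}]\to\Q$ be the geodesic from $m_{x_i}$ to $m_{x_{i+1}}$. Let $A$ be the maximum of $d(m_t,\gamma_t)$, attained at $t_0$. Let $s$ be the distance from $t_0$ to the nearer endpoint of the interval. Then \eqref{eq:midpoint} and \ref{g:convex} give $A\le Ls^\beta+A/2$, so $A\le Ln^{-\beta}$. Using \ref{g:convex} again,
\[
d(\hat m_t,m_t)\le u_i+u_{i+1}+Ln^{-\beta}\qquad\text{for }t\in[x_i,x_{i+1}].
\]
As $\phi_i,\phi_{i+1}\le c\,\sigma\exp(-D_t/(2k))$, the bound \eqref{eq:midbound} follows from \eqref{eq:grid}.

\medskip\noindent\textbf{Integration.}
Let $n$ be large, so that $k_*\le\min(n,2nh_*)$. If $D_t\ge\log n$, then $\exp(-D_t/k(t))\le1/n$. Otherwise, $k(t)=1$. In both cases,
\[
\exp\Big(-\frac{D_t}{k(t)}\Big)\le\frac1{k(t)}\le\frac1{k_*}+\min\Big(1,\frac{2\log n}{D_t}\Big).
\]
The last term has integral at most $c(\log n)^2/n$. For $t<x_1$, we have $\E[d(y_1,m_t)^2]\le2\sigma^2+2L^2$. Since $L^2h_*^{2\beta}=\sigma^2/(nh_*)=\psi_n$, the MISE is at most
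\[
c_\beta\Big(\psi_n+\frac{\sigma^2(\log n)^2+L^2}n\Big),
\]
which is at most $c_\beta\psi_n$ for large $n$.
\end{proof}

\subsection{Minimax Rates}

\begin{proof}[Proof of Theorem \ref{thm:minimax} (i)]
For $\beta>1$, this is Theorem \ref{thm:mid}. For $\beta\le1$ and large $n$, Theorem \ref{thm:pen} with $k=k_*$ bounds the MISE by $c_\beta\Lambda_{k_*}\sigma^2/(nh_*)$. As $(nh_*)^{\beta+1/2}=\sigma n^\beta/L$, this is at most $c_\beta\psi_n$ in each of the three cases of \eqref{eq:rate}.
\end{proof}

Part (ii) is proven in sections \ref{ssec:smooth} to \ref{ssec:critical}. There, we specify the curve $m$ and the distributions of the $y_i$. For $t$ outside the design, we set $Y_t:=m_t$.

\subsubsection{Auxiliary Results}

\begin{lemma}\label{lmm:test}
Consider a prior on finitely many models, a set $T\subseteq[0,1]$ of Lebesgue measure at least $\frac12$, and $r>0$. Suppose that, for each $t\in T$, the prior is the equal mixture of two priors such that
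\begin{enumerate}[label=(\alph*)]
\item the sets $S_0,S_1$ of possible values of $m_t$ under the two priors have distance at least $r$, and
\item the two marginal distributions $P_0,P_1$ of the data satisfy $\KL(P_1,P_0)\le\frac12$.
\end{enumerate}
Then every estimator has MISE at least $r^2/16$ in one of the models.
\end{lemma}

\begin{proof}
For $t\in T$, we have $\dist(\hat m_t,S_0)^2+\dist(\hat m_t,S_1)^2\ge r^2/2$. By Pinsker's inequality, $\min(P_0,P_1)$ has mass at least $\frac12$. So the Bayes risk at $t$ is at least $r^2/8$. Integrate over $T$.
\end{proof}

For $h$ with $1/h\in\mathbb N$ and $nh\ge1$, define the \emph{blocks} $T_l:=((l-1)h,lh]$ and $I_l:=\{i:x_i\in T_l\}$, $l=1,\dots,1/h$. Then $\#I_l\le2nh$. Curves given on the blocks are extended to $t=0$ by continuity. Three of our priors use independent uniform bits $\omega_l$. Given these bits, the data of different blocks are independent, and the distribution of block $l$ depends only on $\omega_l$. In these cases, $T$ is the union of the middle halves of the blocks. For $t\in T_l$, we split the prior according to $\omega_l$, so that only block $l$ contributes to (b).

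For $|\mu|<\eta$, let $\Two(\mu,\eta)$ be the distribution on $\{-\eta,\eta\}$ with mean $\mu$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence gives
\begin{equation}\label{eq:kl}
\KL\big(\Two(\mu,\eta),\Two(\mu',\eta)\big)\le\frac{(\mu-\mu')^2}{\eta^2-\mu'^2}.
\end{equation}

Next, we describe the spaces. Let the \emph{base} $B$ be a closed convex subset of a separable Hilbert space. Let $\mathcal C$ be a countable family of nonempty closed convex subsets of $B$. Let $U$ be $\R$ or $[-\sigma,\sigma]$; unless stated otherwise, $U=\R$. For each $C\in\mathcal C$, attach the \emph{sheet} $C\times U$ to $B$ by identifying $C\times\{0\}$ with $C$. Denote the resulting length space by $\Q(B,\mathcal C)$.

\begin{lemma}\label{lmm:glue}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item $\Q(B,\mathcal C)$ is a separable Hadamard space. The base and the sheets are isometrically embedded as closed convex subsets.
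\item If a distribution is invariant under the flip $(z,s)\mapsto(z,-s)$ of all sheets, then its Fréchet mean lies in $B$.
\item Let $y=(z,s)\in C\times U$ and $q\in B$. If $C$ is an affine hyperplane, then
\begin{equation}\label{eq:hyper}
d(y,q)^2=|z-q|^2+s^2+2|s|\dist(q,C).
\end{equation}
If $|s|\ge\diam C$, then
\begin{equation}\label{eq:disc}
d(y,q)^2\ge|z-q|^2+s^2+2(|s|-\diam C)\dist(q,C),
\end{equation}
with equality for $q\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For finitely many sheets, apply \ref{g:glue} repeatedly. Attaching further sheets changes no distances, so \eqref{eq:npc} holds in the union. A Cauchy sequence has a subsequence that lies in a single piece or in pairwise different sheets. In the second case, its distance to $B$ tends to zero. In both cases it converges.

(ii) The flip is an isometry with fixed point set $B$, and the Fréchet mean is unique.

(iii) We have $d(y,q)=\inf_{x\in C}\big(\sqrt{|z-x|^2+s^2}+|x-q|\big)$. If $C$ is a hyperplane and $q'$ is the projection of $q$ onto $C$, the squared infimum equals $|z-q'|^2+(|s|+|q-q'|)^2$. This is \eqref{eq:hyper}. In general, the square of the expression under the infimum is
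\[
(|z-x|+|x-q|)^2+s^2+2|x-q|\big(\sqrt{|z-x|^2+s^2}-|z-x|\big),
\]
which gives \eqref{eq:disc}. If $q\in C$, then $y$ and $q$ lie in the same sheet, and equality holds.
\end{proof}

\subsubsection{Smoothness Above One Half}\label{ssec:smooth}

This case is classical. Let $\Q=\R$, $h:=1/\lceil1/h_*\rceil$, and $\omega_l\in\{0,1\}$. Set $m_t:=\frac1{10}\omega_lLh^\beta\sin^2(\pi t/h)$ for $t\in T_l$, and $y_i\sim\Two(m_{x_i},\sigma)$. Increments of $m$ over a distance $s$ are at most $Lh^\beta\min(1,s/h)$. The left-hand side of \eqref{eq:midpoint} is at most $Lh^\beta\min(1,s^2/h^2)$. So \textsc{Hölder} holds, and \textsc{Variance} is clear. By \eqref{eq:kl}, the divergence in one block is at most $2nhL^2h^{2\beta}/(100\sigma^2)\le\frac1{50}$. Lemma \ref{lmm:test} applies with separation $Lh^\beta/20$. As $h\ge h_*/2$ for large $n$, we obtain $R_n(\R)\ge c\,\psi_n$.\qed

\subsubsection{Smoothness Below One Half}\label{ssec:rough}

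\textbf{Space.}
Let $\varrho:=\sigma/20$. Let $B\subseteq\R^2$ be the closed disc of radius $2\varrho$ around the origin. Let $C_\pm$ be the closed discs of radius $\varrho$ around $(0,\pm\varrho)$, which touch at the origin. Take $\Q:=\Q(B,\{C_+,C_-\})$ with $U=[-\sigma,\sigma]$.

\medskip\noindent\textbf{Mean of a Mixture.}
Let $r:=(\varrho Ln^{-\beta}/2)^{1/2}$. For large $n$, we have $r\le\varrho$. Set
\[
\delta:=\varrho-\sqrt{\varrho^2-r^2}\le r^2/\varrho,\qquad z_\pm:=(r,\pm\delta)\in C_\pm.
\]
Then $|z_+-z_-|\le Ln^{-\beta}$. For $\epsilon\in\{+,-\}$, let $\nu_\epsilon$ be uniform on the two points $(z_\epsilon,\sigma/2)$ and $(z_\epsilon,-\sigma/2)$ of the sheet over $C_\epsilon$. By \ref{g:flat}, it has Fréchet mean $z_\epsilon$ and variance $\sigma^2/4$.

Let $\bar\nu:=\frac12(\nu_++\nu_-)$. It is invariant under the flip and under the reflection that exchanges the two sheets. So its Fréchet mean has the form $\bar m=(\bar u,0)\in B$. Let $F(u):=\int d(y,(u,0))^2\,\bar\nu(\mathrm dy)$. As $\sigma/2-2\varrho=8\varrho$, \eqref{eq:disc} yields
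\[
F(0)=r^2+\delta^2+\frac{\sigma^2}4\le\sigma^2,\qquad
F(u)\ge\delta^2+\frac{\sigma^2}4+16\varrho\big(\sqrt{u^2+\varrho^2}-\varrho\big).
\]
For $|u|\ge r/2$, the last parenthesis is at least $r^2/(12\varrho)$, so $F(u)>F(0)$. Hence, $|\bar u|<r/2$. Thus, $\bar m$ has distance at least $r/2$ from the segment $[z_-,z_+]$. The variance of $\bar\nu$ is at most $F(0)\le\sigma^2$.

\medskip\noindent\textbf{Priors.}
The first prior is the single model with $y_i\sim\bar\nu$ and $m_t\equiv\bar m$. For the second prior, draw independent uniform signs $\epsilon_1,\dots,\epsilon_n$ and let $y_i\sim\nu_{\epsilon_i}$. Let $m$ interpolate the values $m_{x_i}=z_{\epsilon_i}$ linearly in $B$ and be constant on $[0,x_1]$. This curve stays in $[z_-,z_+]$ and satisfies
\[
|m_s-m_t|\le Ln^{-\beta}\min(1,n|s-t|)\le L|s-t|^\beta.
\]
Under both priors, the marginal distribution of the data is $\bar\nu^{\otimes n}$. Lemma \ref{lmm:test} with $T=[0,1]$ gives $R_n(\Q)\ge r^2/64=c\,\sigma Ln^{-\beta}$.\qed

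\subsubsection{Smoothness One Half}\label{ssec:critical}

As before, random signs will be part of the model under one prior and part of the noise under the other. To gain the logarithm, each sign acts in its own coordinate direction and is spread over many design points by a logarithmic kernel.

\medskip\noindent\textbf{Parameters and Space.}
Set
\[
K:=\lceil n^{1/5}\rceil,\quad a:=\frac L{8\sqrt n},\quad r:=\Big(\frac{\sigma a\log K}2\Big)^{1/2},\quad\theta:=\frac{2r}\sigma,\quad\eta:=\frac\sigma{2\sqrt K},\quad h:=\Big\lfloor\frac{L^2}{64r^2}\Big\rfloor^{-1}.
\]
Then $\theta r=a\log K$ and $h\ge64r^2/L^2$. Both $r^2$ and $h$ have order $n^{-1/2}\log n$. So, for large $n$,
\begin{equation}\label{eq:large}
\theta\le1,\qquad nh\ge1,\qquad2a\sqrt K\le r,\qquad a\log K<\eta,\qquad hK^2L^2\le\sigma^2.
\end{equation}
Let $B:=\ell^2$, with orthonormal basis $e_0,e_1,\dots$ and coordinates $q_0,q_1,\dots$. For $1\le i\le n$ and $\epsilon=\pm1$, define the hyperplane
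\[
H_{i,\epsilon}:=\{q\in B:q_i=\epsilon\theta q_0\}.
\]
Let $\mathcal C$ consist of these hyperplanes for all $n\ge2$, and take $\Q:=\Q(B,\mathcal C)$.

\medskip\noindent\textbf{Kernel.}
Let $\kappa(x):=\max\big(0,\log\frac K{1+|x|}\big)$. For $x\in\R$ and an integer $N\ge1$, at most two integers $j$ satisfy $N\le1+|x-j|<N+1$. Therefore,
\begin{equation}\label{eq:kernel1}
\sum_{j\in\Z}\kappa(x-j)^2\le2\sum_{N=1}^K\log^2\frac KN\le2K\int_0^1\log^2u\dl u=4K.
\end{equation}
Let $\delta:=|x-x'|$. Then $|\kappa(x-j)-\kappa(x'-j)|\le\log\big(1+\delta/(1+\min(|x-j|,|x'-j|))\big)$. The same counting argument, applied to $x$ and to $x'$, gives
\begin{equation}\label{eq:kernel2}
\sum_{j\in\Z}\big(\kappa(x-j)-\kappa(x'-j)\big)^2\le4\int_0^\infty\log^2\Big(1+\frac\delta u\Big)\dl u=\frac{4\pi^2}3\delta\le16\delta.
\end{equation}

\medskip\noindent\textbf{Curves.}
Let $\omega_l\in\{0,1\}$ and $\epsilon_1,\dots,\epsilon_n\in\{-1,1\}$ be independent and uniform. Let $\tau(t):=\dist(t,h\Z)/h\in[0,\frac12]$. For $t\in T_l$, define
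\[
m_t:=\omega_l\,\tau(t)\,g_l(t),\qquad g_l(t):=re_0+a\sum_{j\in I_l}\epsilon_j\,\kappa(nt-j)\,e_j.
\]
By \eqref{eq:large} and \eqref{eq:kernel1}, $|g_l(t)|\le2r$. By \eqref{eq:kernel2}, $|g_l(t)-g_l(s)|\le\frac L2|t-s|^{1/2}$. For $s,t$ in the closure of one block, it follows that
\[
|m_t-m_s|\le\frac{2r}h|t-s|+\frac L4|t-s|^{1/2}\le\Big(\frac{2r}{\sqrt h}+\frac L4\Big)|t-s|^{1/2}\le\frac L2|t-s|^{1/2}.
\]
As $m$ vanishes at the ends of the blocks, \textsc{Hölder} holds on $[0,1]$ with constant $L$.

\medskip\noindent\textbf{Observations.}
For $i\in I_l$, let $N_i:=\{j\in I_l:0<|i-j|<K\}$. Given $\omega$ and $\epsilon$, draw uniform signs $\zeta_i$ and variables
\[
\xi_{ij}\sim\Two\big(\omega_l\,\tau(x_i)\,a\,\epsilon_j\,\kappa(i-j),\ \eta\big),\qquad j\in N_i,
\]
all independently. Set
\[
z_i:=\tau(x_i)\,r\,(e_0+\epsilon_i\theta e_i)+\sum_{j\in N_i}\xi_{ij}e_j\in H_{i,\epsilon_i},\qquad y_i:=(z_i,\zeta_i\sigma/2)\in H_{i,\epsilon_i}\times\R.
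\]
Note that $\sum_j\xi_{ij}^2\le2K\eta^2=\sigma^2/2$. A model is obtained by fixing $\omega$ and the signs $\epsilon_i$ in the blocks with $\omega_l=1$. In the blocks with $\omega_l=0$, the signs remain random, and $\epsilon_i$ affects only $y_i$. So the observations are independent in each model. We check their means and variances.

Let $\omega_l=1$. Then $y_i$ lies in one fixed sheet, and its Fréchet mean is its expectation by \ref{g:flat}. Since $\theta r=a\kappa(0)$, this expectation is $m_{x_i}$. The variance is at most $\sigma^2/2+\sigma^2/4$.

Let $\omega_l=0$. By Lemma \ref{lmm:glue} (ii), the Fréchet mean of $y_i$ lies in $B$. We have $\E[z_i]=\tau(x_i)re_0$. For $q\in B$, \eqref{eq:hyper} gives
\begin{align*}
\E\big[d(y_i,q)^2-d(y_i,0)^2\big]
&=|q|^2-2\tau(x_i)rq_0+\sigma\,\frac{|q_i-\theta q_0|+|q_i+\theta q_0|}{2\sqrt{1+\theta^2}}\\
&\ge|q|^2-r|q_0|+\frac{\sigma\theta}2|q_0|=|q|^2.
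\end{align*}
So the Fréchet mean is $0=m_{x_i}$. Moreover, $d(y_i,0)^2\le r^2/2+\sigma^2/2+\sigma^2/4\le\sigma^2$.

\medskip\noindent\textbf{Testing.}
The data of block $l$ are a function of the variables $\epsilon_i,\zeta_i,\xi_{ij}$ of this block, and the function does not depend on $\omega_l$. The signs have the same distribution for both values of $\omega_l$. By \eqref{eq:kl}, \eqref{eq:kernel1}, and \eqref{eq:large}, the divergence of $\omega_l=1$ from $\omega_l=0$ is at most
\[
\sum_{i\in I_l}\sum_{j\in N_i}\frac{a^2\kappa(i-j)^2}{4\eta^2}\le\frac{2nh\,a^2K}{\eta^2}=\frac{hK^2L^2}{8\sigma^2}\le\frac18.
\]
On the middle half of $T_l$, we have $m_t=0$ if $\omega_l=0$ and $|m_t|\ge r/4$ if $\omega_l=1$. Lemma \ref{lmm:test} gives $R_n(\Q)\ge r^2/256\ge c\,\sigma Ln^{-1/2}\log n$. This completes the proof of Theorem \ref{thm:minimax}.\qed

\subsection{Saturation}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
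Take $h:=1/\lceil1/h_*\rceil$ with $\beta=2$. Let $H_l\subseteq\R^2$ be the line through $p((l-1)h)$ and $p(lh)$. Let $\mathcal C$ consist of these lines for all $n$, and take $\Q:=\Q(\R^2,\mathcal C)$.

\medskip\noindent\textbf{Parabolas.}
The set $\Omega$ is the union of the convex polygon with vertices $p(lh)$, $0\le l\le1/h$, and of $1/h$ caps. The $l$-th cap is the part of $\Omega$ on or below $H_l$. For $\omega_l\in\{-1,1\}$, define $\iota_\omega\colon\Omega\to\Q$ as follows. On the polygon, it is the inclusion into the base. A point $x$ of the $l$-th cap is sent to $(x',\omega_l|x-x'|)\in H_l\times\R$, where $x'$ is the projection of $x$ onto $H_l$.

This map is continuous and isometric on each piece. As $\Omega$ is convex, it is $1$-Lipschitz. Conversely, define $\Phi\colon\Q\to\R^2$ as the identity on the base and as $\Phi(z,s):=z+|s|\mathbf n_H$ on the sheet over $H$, where $\mathbf n_H$ is the downward unit normal of $H$. The map $\Phi$ is $1$-Lipschitz on each piece, and hence on $\Q$. As $\Phi\circ\iota_\omega$ is the identity, $\iota_\omega$ is an isometric embedding. So $m:=\iota_\omega\circ p$ is a parabola for every $\omega$.

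\medskip\noindent\textbf{Testing.}
For $t\in T_l$, we have $m_t=(z_t,\omega_l\eta_t)\in H_l\times\R$, where $z_t$ and $\eta_t=\dist(p(t),H_l)$ do not depend on $\omega$. The vertical gap between $p(t)$ and $H_l$ is $\frac L2(t-(l-1)h)(lh-t)$, and $H_l$ has slope in $[0,2]$. So $\eta_t\le Lh^2/8$ on $T_l$, and $\eta_t\ge Lh^2/24$ on its middle half.

For $i\in I_l$, let $y_i:=(z_{x_i},\xi_i)\in H_l\times\R$ with $\xi_i\sim\Two(\omega_l\eta_{x_i},\sigma)$. By \ref{g:flat}, $y_i$ has Fréchet mean $m_{x_i}$ and variance at most $\sigma^2$. For large $n$, we have $\eta_t^2\le\sigma^2/2$, and \eqref{eq:kl} bounds the divergence in one block by
\[
2nh\,\frac{(Lh^2/4)^2}{\sigma^2/2}=\frac{nL^2h^5}{4\sigma^2}\le\frac14.
\]
Lemma \ref{lmm:test} with separation $Lh^2/12$ gives the lower bound $cL^2h^4\ge c\,L^{2/5}(\sigma^2/n)^{4/5}$.
\end{proof}

\section{Geometry}\label{sec:geometry}

A complete metric space $\Q\neq\emptyset$ is a \textbf{Hadamard space} if any two points $q,p$ admit a point $\midp(q,p)$ with
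\begin{equation}\label{eq:npc}
d(y,\midp(q,p))^2\le\tfrac12d(y,q)^2+\tfrac12d(y,p)^2-\tfrac14d(q,p)^2\qquad\text{for all }y\in\Q.
\end{equation}
Equivalently, it is a complete CAT(0) space. Any two points are joined by a unique geodesic. Every random variable $Y$ with a finite second moment has a unique Fréchet mean $m_Y$. We use the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g:convex} \textbf{Convexity} \cite[Corollary 2.5]{sturm03}. For constant speed geodesics $\gamma,\gamma'$, the function $t\mapsto d(\gamma_t,\gamma_t')$ is convex. In particular, $d(\midp(q,p),\midp(q',p'))\le\frac12d(q,q')+\frac12d(p,p')$.
\item\label{g:quad} \textbf{Quadruple inequality} \cite[Proposition 2.4]{sturm03}. For all $y,z,q,p\in\Q$,
\[
d(y,q)^2-d(y,p)^2-d(z,q)^2+d(z,p)^2\le2\,d(y,z)\,d(q,p).
\]
\item\label{g:var} \textbf{Variance inequality} \cite[Proposition 4.4]{sturm03}. For all $q\in\Q$, we have $d(q,m_Y)^2\le\E[d(Y,q)^2-d(Y,m_Y)^2]$.
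\item\label{g:contr} \textbf{Contraction} \cite[Theorem 6.3]{sturm03}. For any coupling of $Y$ and $Z$, we have $d(m_Y,m_Z)\le\E[d(Y,Z)]$.
\item\label{g:flat} \textbf{Convex subsets} \cite[Proposition 6.1]{sturm03}. If $Y$ lies in a closed convex set, then so does $m_Y$. If this set is isometric to a convex subset of a Hilbert space, then $m_Y$ is the expectation of $Y$ there.
\item\label{g:glue} \textbf{Reshetnyak's gluing theorem} \cite[Theorem II.11.1]{bridson}. Gluing two CAT(0) spaces along isometric complete convex subsets gives a CAT(0) space, in which both are isometrically embedded.
\end{enumerate}

\end{document}
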